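\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bd}{\mathbf d}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\newcommand{\uH}{\underline H}
\newcommand{\uB}{\underline B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Finite precision Arnoldi error estimates and Ritz value bounds for functions of non-Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
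We prove a priori error bounds for the Arnoldi approximation of $f(A)\bv$, computed in finite precision with modified Gram--Schmidt and no reorthogonalization. The bounds hold even after orthogonality is completely lost. They rest on Faber polynomial decay estimates for the resolvent of a Hessenberg matrix. We also determine the order of the distance by which computed Ritz values can leave the convex hull of the field of values and the origin: it is $\|A\|\log\log(1/\gamma)/\log(1/\gamma)$, where $\gamma$ is the accuracy of the vector operations. A shift and one additional sweep restore the exact arithmetic bound, up to rounding level, for every analytic function.
\end{abstract}

\section{Introduction}

The Arnoldi method is a standard way to apply a function of a large non-Hermitian matrix to a vector. For $A\in\CC^{n\times n}$ and a unit vector $\bv$, it builds a Krylov basis $V_m$ and an upper Hessenberg matrix $H_m$, and returns
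\begin{equation}\label{eq:approx}
 \bx_m=V_mf(H_m)\be_1\approx f(A)\bv .
\end{equation}
Its convergence in exact arithmetic is well understood \cite{Saad,HL,BR}. If $E$ is a convex compact set containing the field of values $W(A)$, and $f$ is analytic on the level set $E_\tau$ of the exterior conformal map of $E$, then
\begin{equation}\label{eq:exact}
 \|f(A)\bv-\bx_m\|\le 4\,\frac{\tau}{\tau-1}\,\tau^{-m}\max_{E_\tau}|f| ;
\end{equation}
see \cite{BR}. The proof needs the inclusion $W(H_m)\subset W(A)$, which comes from the orthogonality of $V_m$. In practice the basis is often generated with one modified Gram--Schmidt (MGS) sweep per step, as in Expokit \cite{Sidje}. Such a basis can lose orthogonality entirely. The problem we solve is whether a bound like \eqref{eq:exact} survives.

For the Hermitian Lanczos recurrence the answer has long been known. Paige \cite{Paige80} showed that the computed Ritz values stay within rounding level of $W(A)$. Greenbaum \cite{Greenbaum} identified the computed recurrence with an exact one for a larger matrix; see also \cite{Paige10} and the recent analysis of Chen \cite{Chen}. Error bounds for matrix functions are given in \cite{DGK,MMS}. All these arguments use symmetry.

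In the non-Hermitian case the theory concerns linear systems. Building on \cite{BP,GRS}, Paige, Rozlo\v zn\'{\i}k and Strako\v s \cite{PRS} proved that MGS-GMRES is backward stable, because its basis degenerates only once the linear system has been solved. For another function, such as $e^{-tz}$ with $t$ large, this can happen long before \eqref{eq:approx} has converged. Jawecki \cite{Jawecki} includes rounding errors in Krylov error estimates, under the hypothesis that the basis is orthogonal to working accuracy. Nonorthogonal bases of full rank are treated in \cite{CKN,PSS,GKSS} through rank-one changes in the last column of $H_m$, and the difficulty of a rigorous stability analysis is noted in \cite{CKN}. We know of no earlier error bound for \eqref{eq:approx}, and no Ritz value inclusion in terms of $W(A)$, that remains valid after MGS has lost orthogonality.

Our main tool comes from the work of Pozza and Simoncini \cite{PS} on inexact products with $A$. They used Faber polynomials and Beckermann's inequality \cite{Beck} to bound the decay of the entries of $f(H_m)$, and observed that a large perturbation is harmless when it multiplies a small entry. Their basis is exactly orthonormal. We apply the same principle to the loss of orthogonality itself. We show that $H_m$ is similar to a well-behaved Hessenberg matrix $B$ whose last column has been perturbed by a multiple of $V_m^*\bv_{m+1}$. This vector can have entries of order one, but they are weighted by the decaying last row of the resolvent of $B$. To construct $B$ we use the augmented orthonormal matrix of Bj\"orck and Paige \cite{BP,Paige09}.

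Let $K$ be the convex hull of $W(A)\cup\{0\}$, and let $\gamma$ be the accuracy of the vector operations. For $m\le\gamma^{-1/4}$ put $\delta=\log\log(1/\gamma)/\log(1/\gamma)$. We prove that the computed Ritz values lie within $O(\delta\|A\|)$ of $K$. We also prove that \eqref{eq:exact} holds for sets $E$ slightly larger than $K$ and all $\tau\ge1+O(\delta)$, with a larger prefactor and an additive rounding term. The origin cannot be dropped from $K$, and the order of $\delta$ cannot be improved. For the exponential of a sectorial matrix the restriction on $\tau$ disappears, and Stieltjes functions, which are singular at the origin, have their own bound.

Section~\ref{sec:decay} contains two estimates for resolvents of Hessenberg matrices. Section~\ref{sec:arnoldi} applies them to the finite precision Arnoldi method, gives an example showing sharpness, and ends with a cheap modification that removes both the origin and $\delta$. Section~\ref{sec:concl} draws conclusions, and the appendix holds the more technical proofs.

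\section{Decay bounds for resolvents of Hessenberg matrices}\label{sec:decay}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $W(M)=\{\bx^*M\bx:\|\bx\|=1\}$. We will often use that $\|(zI-M)^{-1}\|\le1/\dist(z,W(M))$. A function is called analytic on a compact set if it is analytic in a neighborhood of it.

Let $E$ be a convex compact set with more than one point. Let $\phi$ map the exterior of $E$ conformally onto $\{|w|>1\}$, with inverse $\psi(w)=\varrho w+O(1)$ at infinity; here $\varrho>0$ is the capacity of $E$. For $\tau>1$, let $\Gamma_\tau=\{|\phi(z)|=\tau\}$ and let $E_\tau$ be the compact set bounded by $\Gamma_\tau$. The Faber polynomial $\Phi_j$ is the polynomial part of $\phi^j$. A function analytic on $E$ has an expansion $f=\sum_jf_j\Phi_j$, and $|f_j|\le\tau^{-j}\max_{E_\tau}|f|$ if $f$ is analytic on $E_\tau$ \cite{Suetin}.

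We need three known facts. First, for $j\ge1$,
\begin{equation}\label{eq:faber}
 \|\Phi_j(M)\|\le2\ \text{ if } W(M)\subset E,\qquad |\Phi_j(z)-\phi(z)^j|\le1\ \text{ if } z\notin E;
\end{equation}
see \cite{Beck} and \cite{KP}, respectively. Second, the classical distortion bounds for convex sets (see \cite{KP}) give $1-|w|^{-2}\le|\psi'(w)|/\varrho\le1+|w|^{-2}$. Integrating them we obtain, for $z\in\Gamma_\tau$,
\begin{equation}\label{eq:geom}
 \varrho\,\frac{(\tau-1)^2}{\tau}\le\dist(z,E)\le\varrho\Big(\tau-\frac1\tau\Big),\qquad \operatorname{length}(\Gamma_\tau)\le4\pi\varrho\tau .
\end{equation}
Third, Crouzeix and Kressner \cite{CK} showed that the Fr\'echet derivative of $f$ at $M$ has norm at most $(1+\sqrt2)^2\max_{W(M)}|f'|$ with respect to $\|\cdot\|_F$. Integration along a segment gives
\begin{equation}\label{eq:lip}
 \|f(M_1)-f(M_2)\|\le6\max_E|f'|\;\|M_1-M_2\|_F\quad\text{if } W(M_1),W(M_2)\subset E .
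\end{equation}

Throughout this section $B$ is an $m\times m$ upper Hessenberg matrix and $R(z)=(zI-B)^{-1}$. The first estimate is a resolvent version of the decay bound in \cite{PS}, with the constant of \cite{Beck}.

\begin{theorem}\label{thm:decay}
If $W(B)\subset E$, $z\notin E$ and $k\ge j$, then
\[
 |R(z)_{k,j}|\le3\,|\phi(z)|^{-(k-j)}\,\|R(z)\be_j\|\le\frac{3\,|\phi(z)|^{-(k-j)}}{\dist(z,E)} .
\]
\end{theorem}

\begin{proof}
Put $i=k-j$. The claim is trivial if $|\phi(z)|^i\le3$. Otherwise $i\ge1$, and $(\Phi_i(z)-\Phi_i(x))/(z-x)$ is a polynomial in $x$ of degree $i-1$. Since $B$ is Hessenberg, the value of this polynomial at $B$ has a zero $(k,j)$ entry. Hence $\Phi_i(z)R(z)_{k,j}=\be_k^T\Phi_i(B)R(z)\be_j$. By \eqref{eq:faber}, $\|\Phi_i(B)\|\le2$ and $|\Phi_i(z)|\ge\frac23|\phi(z)|^i$.
\end{proof}

Now extend $B$ to an $(m+1)\times m$ Hessenberg matrix $\uB$ with positive subdiagonal entries $h_1,\dots,h_m$, and write $h=h_m$. Let $U$ be a strictly upper triangular matrix of order $m+1$, and let $\bu\in\CC^m$ consist of the first $m$ entries of its last column. The last row of $U\uB$ is zero, and its first $m$ rows form an upper triangular matrix $Z$. We study the function
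\begin{equation}\label{eq:g}
 g(z)=h\,\be_m^TR(z)\bu,\qquad\text{for which}\quad 1+g(z)=\frac{\det(zI-B+h\bu\be_m^T)}{\det(zI-B)} .
\end{equation}
The next theorem says that if $Z$ is small, then $g$ is small on a large set, however large $\bu$ may be. On that set the decay of the resolvent compensates for the growth of the columns of $U$.

\begin{theorem}\label{thm:cancel}
If $z\notin W(B)$ and $|z-\theta|\ge|\theta|$ for all $\theta\in W(B)$, then
\[
 |g(z)|\le\frac{\sqrt m\,\|Z\|_F}{\dist(z,W(B))} .
\]
\end{theorem}

\begin{proof}
Let $\pi_j$ be the characteristic polynomial of the leading $j\times j$ block of $B$. Let $\chi_k$ be that of the trailing block with indices $k+1,\dots,m$, and set $\pi_0=\chi_m=1$. Expanding $\chi_{k-1}$ along its first row gives
\[
 \chi_{k-1}(0)=-\sum_{l=k}^mB_{k,l}\,h_k\cdots h_{l-1}\,\chi_l(0),\qquad 2\le k\le m .
\]
So the vector $\mathbf a$ with entries $a_k=\chi_k(0)/(h_k\cdots h_m)$ satisfies $\uB\mathbf a=\beta\be_1+\be_{m+1}$ for some scalar $\beta$. Since $U\be_1=0$, it follows that $\bu=Z\mathbf a$.

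For $j\le k$, the matrix obtained from $zI-B$ by deleting row $j$ and column $k$ is block triangular. Cramer's rule therefore gives
\begin{equation}\label{eq:cramer}
 R(z)_{k,j}=\frac{\pi_{j-1}(z)\,h_j\cdots h_{k-1}\,\chi_k(z)}{\pi_m(z)} .
\end{equation}
Using this for the entries $(m,j)$ and $(k,j)$, we find
\[
 g(z)=\sum_{j\le k}Z_{j,k}\,h\,R(z)_{m,j}\,a_k=\sum_{j\le k}Z_{j,k}\,R(z)_{k,j}\,\frac{\chi_k(0)}{\chi_k(z)} .
\]
The zeros of $\chi_k$ lie in $W(B)$, so $|\chi_k(0)|\le|\chi_k(z)|$. Hence $|g(z)|\le\|Z\|_F\|R(z)\|_F\le\sqrt m\,\|Z\|_F\|R(z)\|$.
\end{proof}

\section{Error bounds for the finite precision Arnoldi method}\label{sec:arnoldi}

Let $A\ne0$ and $\bv_1=\bv$. We assume that step $k$ of the MGS Arnoldi process, for $k=1,\dots,m$, produces a unit vector $\bv_{k+1}$ and coefficients $h_{i,k}$, with $h_{k+1,k}>0$, according to
\begin{equation}\label{eq:model}
\begin{aligned}
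 &\bw_0=A\bv_k+\bd_0, && \|\bd_0\|\le\gamma\|A\|,\\
 &h_{i,k}=\bv_i^*\bw_{i-1}+c_i, && |c_i|\le\gamma\|\bw_{i-1}\|,\quad i=1,\dots,k,\\
 &\bw_i=\bw_{i-1}-h_{i,k}\bv_i+\bd_i, && \|\bd_i\|\le\gamma\|\bw_{i-1}\|,\quad i=1,\dots,k,\\
 &h_{k+1,k}\bv_{k+1}=\bw_k+\bd_{k+1}, && \|\bd_{k+1}\|\le\gamma\|\bw_k\| .
\end{aligned}
\end{equation}
In floating point arithmetic without overflow or underflow, this holds with $\gamma$ equal to $O(n^{3/2})$ times the unit roundoff, where $\bv_i$ is the stored vector divided by its exact norm \cite[chapter 3]{Higham}. Inexact products with $A$ are covered by increasing $\gamma$. We analyze the errors of the Arnoldi process, so the evaluation of $f$ at the small matrix and the final product in \eqref{eq:approx} are taken to be exact. We set
\[
 \eps=20m^2\gamma,\qquad\eta=m^{3/2}\eps,\qquad K_\eps=\{z:\dist(z,K)\le\eps\|A\|\},
\]
and assume from now on that $0<\eta\le e^{-3}$. Nothing is assumed about the orthogonality or the rank of $V_m$.

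Let $\uH$ be the $(m+1)\times m$ matrix of the coefficients, with leading block $H_m$, and put $h=h_{m+1,m}$. Let $U$ be the strictly upper triangular part of $V_{m+1}^*V_{m+1}$, so that $\bu=V_m^*\bv_{m+1}$. The entries of $\bu$ have modulus at most one.

\begin{lemma}\label{lem:local}
We have $h_{k+1,k}\le2\|A\|$ for all $k\le m$, and
\[
 AV_m=V_{m+1}\uH+F,\qquad U\uH=G,\qquad\|F\|_F\le0.25\,\eps\|A\|,\quad\|G\|_F\le0.3\,\eps\|A\| .
\]
\end{lemma}

This is a routine rounding error analysis, given in the appendix. Next we recover an exact Arnoldi relation. Let $T=I+U$, let $T_m$ be its leading $m\times m$ block, and define
\[
 S=UT^{-1}=I-T^{-1},\qquad Q=\begin{bmatrix}U\\V_{m+1}\end{bmatrix}T^{-1},\qquad\uB=T\uH T_m^{-1},\qquad A_0=\begin{bmatrix}0&0\\0&A\end{bmatrix},
\]
where the zero diagonal block of $A_0$ has order $m+1$. Note that $W(A_0)=K$. The matrix $Q$ is the one of \cite{Paige09}. Its columns are orthonormal, because $U^*U+V_{m+1}^*V_{m+1}=T^*T$. In particular $\|S\|\le1$ and $\|T_m^{-1}\|\le2$. Let $Q_m$ consist of the first $m$ columns of $Q$. Its lower block $Y=V_mT_m^{-1}$ satisfies $\|Y\|\le1$, and its first column is $\bq_1=[0;\bv]$.

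The matrix $\uB$ is Hessenberg, with the same subdiagonal as $\uH$. Lemma~\ref{lem:local} gives
\[
 Q\uB=\begin{bmatrix}G\\AV_m-F\end{bmatrix}T_m^{-1}=(A_0+\Delta)Q_m,\qquad\Delta=\begin{bmatrix}G\\-F\end{bmatrix}T_m^{-1}Q_m^* .
\]
We have proved the first part of the following theorem. Here $B$ is the leading $m\times m$ block of $\uB$.

\begin{theorem}\label{thm:aug}
The matrices $Q$ and $\uB$ are the output of $m$ exact Arnoldi steps for $A_0+\Delta$ and $\bq_1$, where $\|\Delta\|_F\le0.8\,\eps\|A\|$. In particular $W(B)\subset K_\eps$. If $E\supset K_\eps$ is convex and compact and $f$ is analytic on $E$, then
\begin{equation}\label{eq:ideal}
 \|f(A)\bv-Yf(B)\be_1\|\le4\sum_{j\ge m}|f_j|+6\eps\|A\|\max_{K_\eps}|f'| .
\end{equation}
\end{theorem}

\begin{proof}
It remains to prove \eqref{eq:ideal}. Put $\widehat A=A_0+\Delta$, so that $W(\widehat A)\subset K_\eps$. The Arnoldi relation gives $\Phi_j(\widehat A)\bq_1=Q_m\Phi_j(B)\be_1$ for $j<m$. As in \cite{BR}, \eqref{eq:faber} then yields $\|f(\widehat A)\bq_1-Q_mf(B)\be_1\|\le4\sum_{j\ge m}|f_j|$. Replace $f(\widehat A)$ by $f(A_0)$ using \eqref{eq:lip} on $K_\eps$, and take the lower block.
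\end{proof}

The algorithm, however, does not use $B$. The first $m$ rows of $T$ are $[T_m,\bu]$, and $T_m\be_1=\be_1$, so
\begin{equation}\label{eq:C}
 C:=T_mH_mT_m^{-1}=B-h\bu\be_m^T,\qquad\bx_m=Yf(C)\be_1 .
\end{equation}
The rank-one term need not be small. By \eqref{eq:g}, the Ritz values outside $W(B)$ are the zeros of $1+g$, and the Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
 \big((zI-C)^{-1}-R(z)\big)\be_1=-R(z)\bu\;\frac{h\,R(z)_{m,1}}{1+g(z)} .
\end{equation}
To control $g$, observe that $U\uB=TGT_m^{-1}$, that the last row of $G$ is zero, and that $\|T_m\|\le m$. Hence $\|Z\|_F\le m\eps\|A\|$, and Theorem~\ref{thm:cancel} shows that
\begin{equation}\label{eq:small}
 |g(z)|\le\frac{\eta\|A\|}{\dist(z,W(B))}\quad\text{if $z\notin W(B)$ and $|z-\theta|\ge|\theta|$ on $W(B)$}.
\end{equation}
Closer to $W(B)$ we have the decay bound of Theorem~\ref{thm:decay}. Interpolating between the two gives our main result.

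\begin{theorem}\label{thm:main}
Let $E\supset K_\eps$ be convex and compact, and put
\[
 \lambda=\log\frac1\eta,\qquad\tau_*=\exp\Big(\frac{12+7\log\lambda}{\lambda}\Big).
\]
Then all eigenvalues of $H_m$ lie in the interior of $E_{\tau_*}$. Moreover, for every $\tau\ge\tau_*$ and every $f$ analytic on $E_\tau$,
\begin{equation}\label{eq:main}
 \|f(A)\bv-\bx_m\|\le100\sqrt m\,\Big(\frac{\tau}{\tau-1}\Big)^4\tau^{-m}\max_{E_\tau}|f|+6\eps\|A\|\max_{K_\eps}|f'| .
\end{equation}
\end{theorem}

\begin{proof}
Let $r=\max_{z\in K_\eps}|z|$. The numerical radius of $A$ is at least $\|A\|/2$, so $(1+2\eps)\|A\|\le2r$. The set $E$ contains a segment of length $r$, so $\varrho\ge r/4$. Since $h\le\|A_0+\Delta\|$, we obtain
\begin{equation}\label{eq:cap}
 \max(h,\|A\|)\le8\varrho .
\end{equation}

We claim that $|g(z)|\le\frac12$ whenever $|\phi(z)|\ge\tau_*$. The function $g\circ\psi$ is analytic for $|w|>1$ and vanishes at infinity, so $M(\tau)=\max_{\Gamma_\tau}|g|$ is nonincreasing. On $\Gamma_{10}$, \eqref{eq:geom} gives $\dist(z,E)\ge8.1\varrho>r$. Thus \eqref{eq:small} applies there, and $M(10)\le\eta=e^{-\lambda}$. This proves the claim if $\tau_*\ge10$.

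Suppose $\tau_*<10$, and let $\tau_1=1+1/\lambda$. On $\Gamma_{\tau_1}$ we use $|u_j|\le1$ and Theorem~\ref{thm:decay}:
\[
 |g(z)|\le h\sum_{j=1}^m|R(z)_{m,j}|\le\frac{3h}{\dist(z,E)}\,\frac{\tau_1}{\tau_1-1}\le\frac{24\,\tau_1^2}{(\tau_1-1)^3}\le43\lambda^3 .
\]
The last two steps use \eqref{eq:geom}, \eqref{eq:cap} and $\lambda\ge3$. By Hadamard's three circles theorem, $M(\tau_*)\le43\lambda^3e^{-\lambda\omega}$ with $\omega=\log(\tau_*/\tau_1)/\log(10/\tau_1)$. Since
\[
 \lambda\omega\ge\frac{11+7\log\lambda}{\log10}\ge\log(86\lambda^3),
\]
the claim follows. So does the statement on the eigenvalues.

For $\tau\ge\tau_*$, multiply \eqref{eq:SM} by $f(z)/(2\pi i)$ and integrate over $\Gamma_\tau$. With $d=\varrho(\tau-1)^2/\tau$, Theorem~\ref{thm:decay} and \eqref{eq:geom} give
\begin{align*}
 \|f(C)\be_1-f(B)\be_1\|&\le2\varrho\tau\cdot\frac{\sqrt m}{d}\cdot\frac{6h\,\tau^{1-m}}{d}\max_{E_\tau}|f|\\
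 &\le96\sqrt m\,\Big(\frac{\tau}{\tau-1}\Big)^4\tau^{-m}\max_{E_\tau}|f| .
\end{align*}
Now use \eqref{eq:C}, $\|Y\|\le1$ and \eqref{eq:ideal}, where $\sum_{j\ge m}|f_j|\le\frac{\tau}{\tau-1}\tau^{-m}\max_{E_\tau}|f|$.
\end{proof}

Take $E=K_\eps$, for which $\varrho\le(1+\eps)\|A\|$. By \eqref{eq:geom}, every computed Ritz value $\theta$ satisfies
\begin{equation}\label{eq:ritz}
 \dist(\theta,K)=O\Big(\|A\|\,\frac{\log\lambda}{\lambda}\Big).
\end{equation}
For $m\le\gamma^{-1/4}$ and small $\gamma$, $\lambda$ is of the order of $\log(1/\gamma)$, and this is the bound announced in the introduction.

As in exact arithmetic, $\tau$ is chosen to suit $f$. For instance, let $E$ be a disk with center $c$ and radius $\varrho$, let $f(z)=e^{-tz}$, and take $\tau=m/(t\varrho)$. Then $\tau^{-m}\max_{E_\tau}|f|=e^{-t\re c}(et\varrho/m)^m$. This is the superlinear rate of \cite{HL}, now valid for $m\ge\tau_*t\varrho$. For stiff problems the best $\tau$ is very close to one and may lie below $\tau_*$. The next result covers that case.

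\begin{cor}\label{cor:exp}
Let $W(A)\subset\{0\}\cup\{|\arg z|\le\alpha\}$ with $0\le\alpha<\pi/2$, and suppose that
\[
 128\,m^{5/2}(m\eps)^{1-2\alpha/\pi}\le1 .
\]
Then \eqref{eq:main} holds for $f(z)=e^{-tz}$, for every $t>0$, every convex compact $E\supset K_\eps$ and every $\tau\ge1+1/m$.
\end{cor}

The appendix contains the proof. Smaller values of $\tau$ are of no interest, since they give $\tau^{-m}>1/e$. For fixed $\alpha$ the hypothesis asks for $O(\log m)$ correct digits, and the rounding term is at most $6\eps t\|A\|e^{\eps t\|A\|}$.

Theorem~\ref{thm:main} does not apply to functions such as $z^{-1/2}$, which are singular at the origin. For these, convergence occurs before the basis degenerates, as it does for GMRES \cite{PRS}.

\begin{cor}\label{cor:stieltjes}
Let $\re z\ge\mu>0$ on $W(A)$ and put $\kappa=\|A\|/\mu$. Let $f(z)=\int_0^\infty(z+s)^{-1}\,d\nu(s)$, where $\nu$ is a positive measure and $f(\mu)<\infty$. Given $tol>0$, put $\zeta=\eps+6m(\eps\kappa/tol)^2$, and assume $\zeta\kappa\le\frac12$ and $\eta\kappa\le\frac14$. Let $E$ be a convex compact set, with $0\notin E$, containing all points within $\zeta\|A\|$ of $W(A)$. Write $r_j=|h_{j+1,j}\be_j^TH_j^{-1}\be_1|$. If $k\le m$ and $r_j>tol$ for all $j<k$, then $r_k$ and $\bx_k$ are well defined, and
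\[
 r_k\le24\kappa\,|\phi(0)|^{1-k},\qquad\|f(A)\bv-\bx_k\|\le f(\mu)\,(3r_k+2\eps\kappa).
\]
\end{cor}

The proof is also in the appendix. Thus the computable test $r_k\le tol$ is reliable, and it is met at the rate predicted by the field of values.

The following example shows that the two ways in which Theorem~\ref{thm:main} differs from the Hermitian theory are both necessary.

\begin{exm}\label{ex:sharp}
Let $A=16I+N$, where $N\be_j=\be_{j+1}$, let $\bv=\be_1$ and let $n\ge m+2$. Then $W(A)\subset\{|z-16|\le1\}$ and $K\subset\{|z|\le17\}$. We identify $\be_{j+1}$ with the monomial $x^j$, so that $A$ acts as multiplication by $16+x$.

Let $k$ be the smallest even integer with $16^k\ge2/\gamma$, and fix $p\ge k$. Define $t>0$ and $\rho$ by
\[
 \rho=16+t/\sqrt k,\qquad t\rho^{k-1}=2 .
\]
Then $t\le2\cdot16^{1-k}\le16\gamma$. Let all operations be exact, except that in step $p$ the last $k$ inner products have the errors $c_i=-t/\sqrt k$. These errors are allowed in \eqref{eq:model}, since $\|\bw_{i-1}\|\ge16$. We get $\bv_j=x^{j-1}$ for $j\le p$, while $\bv_{p+1}$ is a multiple of $b_1+tb_0$, where
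\[
 b_0=k^{-1/2}(x^{p-k}+\dots+x^{p-1}),\qquad b_i=x^{p+i-1}\quad(i\ge1).
\]
The $b_i$ are orthonormal. In each later step, the first $p$ projections apply the operator $P$ that deletes all terms of degree below $p$. We have $PAb_0=k^{-1/2}b_1$ and $PAb_i=16b_i+b_{i+1}$ for $i\ge1$.

Define a linear functional $\ell$ by $\ell(b_i)=\ell_i$, with $\ell_0=1$ and $\ell_i=-t(-\rho)^{i-1}$ for $i\ge1$. Then $\ell(PAb_i)=(16-\rho)\ell_i$ for all $i\ge0$, and $\ell(\bv_{p+1})=0$. By induction, $\bv_{p+1},\dots,\bv_{p+i}$ is an orthonormal basis of the kernel of $\ell$ in $\operatorname{span}\{b_0,\dots,b_i\}$. So $\bv_{p+i}$ is a multiple of
\[
 q_i=b_i-\ell_i\,\frac{L_i}{\|L_i\|^2},\qquad L_i=\sum_{j<i}\ell_jb_j .
\]
Since $F=0$, it follows that $q_i(x)=\det((16+x)I-H_m)$ for $m=p+i-1$.

\emph{The order in \eqref{eq:ritz} is attained.} Take $i=k$, so that $\ell_k=2$ and $\|L_k\|^2\le1+4/255$. For $x\ge1$,
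\[
 L_k(x)=b_0(x)+2x^m\sum_{l=1}^{k-1}(-\rho x)^{-l}\ge\sqrt k\,x^{p-k}-\frac{x^m}8 .
\]
At $x_0=k^{1/(4k-2)}$ the right-hand side equals $\frac78x_0^m$, so $q_k(x_0)<0$. As $q_k$ is monic, $H_m$ has a real eigenvalue
\[
 \theta>16+x_0\ge17+\frac{\log k}{4k} .
\]
Here $k$ is of the order of $\log(1/\gamma)$, and $m$ is any integer with $m\ge2k-1$. For $\gamma=2^{-53}$ we have $k=14$ and $\theta>17.04$, although $\|A\|\le17$.

This also limits the error bound. Let $f(z)=(z-\theta')^{-1}$ and $\theta'\to\theta$. The last entry of $f(H_m)\be_1$ is unbounded by \eqref{eq:cramer}, and $V_m$ has full rank, so $\|\bx_m\|\to\infty$. Yet for $m\le\gamma^{-1/4}$ and small $\gamma$, these functions are uniformly bounded on $E_\tau$, with $E=K_\eps$, $\tau=1+c\log k/k$ and $c>0$ a small absolute constant. Hence the order of $\tau_*-1$ cannot be improved.

\emph{The origin is needed.} Keep $t$ and $p$ fixed and let $i\to\infty$. For $x<-1$,
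\[
 \frac{\|L_i\|^2}{\ell_i^2}\,\frac{q_i(x)}{x^m}\longrightarrow\frac1{\rho^2-1}+\frac1{\rho x+1},
\]
and the limit changes sign at $x=-\rho$. So a Ritz value converges to $16-\rho=-t/\sqrt k$. This point is within $16\gamma$ of the origin and at distance at least $15$ from $W(A)$.
\end{exm}

Both effects can be removed at little cost. After step $m$, orthogonalize a copy of $\bv_{m+1}$ once more, in reverse order. That is, set $\bw=\bv_{m+1}$ and compute
\[
 s_i=\bv_i^*\bw,\qquad\bw\leftarrow\bw-s_i\bv_i,\qquad i=m,m-1,\dots,1,
\]
with errors as in \eqref{eq:model}. Then replace $H_m$ by $\widetilde H_m=H_m+h\,\mathbf s\,\be_m^T$. Backward sweeps appear in \cite{BP}. Last-column corrections appear in \cite{CKN,GKSS}, where they solve a least squares problem with a basis of full rank. Here $V_m$ may be singular.

\begin{theorem}\label{thm:fix}
The eigenvalues of $\widetilde H_m$ lie in $K_\eps$. For every convex compact $E\supset K_\eps$ and every $f$ analytic on $E$,
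\[
 \|f(A)\bv-V_mf(\widetilde H_m)\be_1\|\le4\sum_{j\ge m}|f_j|+6\eps\|A\|\max_{K_\eps}|f'| .
\]
Suppose instead that the method is applied to $A-\sigma I$ and $f(\,\cdot+\sigma)$, where $\sigma\in W(A)$, and that each product with $A-\sigma I$ has error at most $2\gamma\|A\|$. Then the bound holds with $K$ replaced by $W(A)$ and $\eps$ replaced by $2\eps$.
\end{theorem}

\begin{proof}
All vectors in the extra sweep have norm at most $(1+2\gamma)^m\le2$. Hence $s_i=\bv_i^*(\bv_{m+1}-\sum_{l>i}s_l\bv_l)+\xi_i$ with $|\xi_i|\le2m\gamma$. In matrix form, $T_m\mathbf s=\bu+\boldsymbol\xi$, where $h\|\boldsymbol\xi\|\le4m^{3/2}\gamma\|A\|\le0.2\,\eps\|A\|$. By \eqref{eq:C},
\[
 T_m\widetilde H_mT_m^{-1}=B+h\boldsymbol\xi\be_m^T .
\]
This is the exact Arnoldi matrix of $A_0+\Delta'$, with the same basis $Q$, for $\Delta'=\Delta+hQ_m\boldsymbol\xi\be_m^TQ_m^*$. Since $\|\Delta'\|_F\le\eps\|A\|$, the proof of Theorem~\ref{thm:aug} applies.

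For the last statement, note that this argument, Lemma~\ref{lem:local} and Theorem~\ref{thm:aug} use $\|A\|$ only as an upper bound for the norm of the matrix and as the scale of $\bd_0$. For $A-\sigma I$ we may use $2\|A\|$, and $W(A-\sigma I)$ already contains the origin.
\end{proof}

\begin{rem}
The Rayleigh quotient $\sigma=\bv^*A\bv$ is a natural shift. The extra sweep costs as much as the orthogonalization in one Arnoldi step. It is needed only at the steps where an approximation is formed.
\end{rem}

\section{Conclusions}\label{sec:concl}

The decay of the resolvent of a Hessenberg matrix explains why the MGS Arnoldi method can approximate $f(A)\bv$ after its basis has lost orthogonality. The price is that $W(A)$ is replaced by its convex hull with the origin, enlarged by an amount that shrinks only logarithmically with the rounding errors. A shift and one backward sweep reduce this price to rounding level.

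Our constants are pessimistic. For example, $\lambda=25$ gives $\tau_*\approx4$, so in double precision Theorem~\ref{thm:main} is mainly a qualitative statement. Theorem~\ref{thm:fix} has no such threshold. The sharpness in Example~\ref{ex:sharp} refers to the model \eqref{eq:model}, and we do not claim that a particular floating point implementation commits those errors. Rounding errors in the evaluation of $f(H_m)$ depend on the dense algorithm used and have not been considered.

\appendix
\section{Technical proofs}

\subsection*{Proof of Lemma \ref{lem:local}}

Since $I-\bv_i\bv_i^*$ is an orthogonal projector, $\|\bw_i\|\le(1+2\gamma)\|\bw_{i-1}\|$. As $20m^2\gamma\le1$, all the norms $\|\bw_i\|$ and $h_{k+1,k}$ are at most $(1+2\gamma)^{m+2}\|A\|\le2\|A\|$. So every $c_i$ and $\bd_i$ has size at most $2\gamma\|A\|$.

Column $k$ of $F$ equals $-\sum_{i=0}^{k+1}\bd_i$ and has norm at most $(2k+3)\gamma\|A\|\le5m\gamma\|A\|$. Hence $\|F\|_F\le5m^2\gamma\|A\|$.

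The entries $G_{i,k}$ with $i>k$ vanish. For $i\le k$,
\[
 G_{i,k}=\bv_i^*\sum_{l=i+1}^{k+1}h_{l,k}\bv_l=\bv_i^*\Big(\bw_i+\sum_{l=i+1}^{k+1}\bd_l\Big)=-c_i+\sum_{l=i}^{k+1}\bv_i^*\bd_l .
\]
So $|G_{i,k}|\le2(m+2)\gamma\|A\|\le6m\gamma\|A\|$, and $\|G\|_F\le6m^2\gamma\|A\|$. \qed

\subsection*{Proof of Corollary \ref{cor:exp}}

Put $d=-\min_{E_\tau}\re z$, so that $\max_{E_\tau}|f|=e^{td}$. Since $0\in E$, \eqref{eq:geom} and \eqref{eq:cap} give
\begin{equation}\label{eq:d}
 d\ge\varrho\,\frac{(\tau-1)^2}{\tau}\ge\frac{\|A\|}{16m^2}\ge8\sqrt m\,(m\eps)^{1-2\alpha/\pi}\|A\|\ge2\eps\|A\| .
\end{equation}

We first show that $|g(z)|\le\frac12$ for $\re z\le-d$. Let $M_0=4\sqrt m\,\|A\|/d$. Consider a point with $|z|\ge d$ and $|\arg z|\ge\alpha+\pi/2$. We have $\re(\theta/z)\le0$ for $\theta\in K$. Hence $\re(\theta/z)\le\frac12$ for $\theta\in K_\eps$, which means that $|z-\theta|\ge|\theta|$. Also $\dist(z,K_\eps)\ge d/2$. So \eqref{eq:small} gives
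\begin{equation}\label{eq:cone}
 |g(z)|\le M_0\,m\eps .
\end{equation}

Next let $z_0=de^{i(\alpha+\pi/2)}$, and let $\Pi$ be the closed quadrant $\alpha\le\arg(z-z_0)\le\alpha+\pi/2$. Its distance from $K_\eps$ is at least $d/2$, so $|g|\le2h\|\bu\|/d\le M_0$ on $\Pi$. On the side $\arg(z-z_0)=\alpha+\pi/2$ we have \eqref{eq:cone}. The three lines theorem in the variable $\log(z-z_0)$ yields
\[
 |g(z)|\le M_0\,(m\eps)^{(2/\pi)(\arg(z-z_0)-\alpha)},\qquad z\in\Pi .
\]
A point with $\re z\le-d$ and $\operatorname{Im}z\ge0$ either is covered by \eqref{eq:cone}, or lies in $\Pi$ with $\arg(z-z_0)\ge\pi/2$. In both cases $|g(z)|\le M_0(m\eps)^{1-2\alpha/\pi}\le\frac12$, by \eqref{eq:d}. The lower half plane is treated in the same way.

It follows that $B$ and $C$ have no eigenvalues in $\re z\le-d$. The right-hand side of \eqref{eq:SM} is $O(|z|^{-2})$ at infinity, so the Cauchy integral for $f(C)\be_1-f(B)\be_1$ can be taken along the line $\re z=-d$. On this line $|\phi(z)|\ge\tau$. Since $\|e^{-sB}\|\le e^{s\eps\|A\|}$ for $s\ge0$, Plancherel's theorem gives
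\[
 \int_{-\infty}^\infty\|R(-d+iy)\bx\|^2\,dy=2\pi\int_0^\infty e^{-2sd}\|e^{-sB}\bx\|^2\,ds\le\frac{2\pi}{d}\|\bx\|^2 .
\]
By the first inequality of Theorem~\ref{thm:decay}, the Cauchy--Schwarz inequality, \eqref{eq:cap} and \eqref{eq:d},
\[
 \|f(C)\be_1-f(B)\be_1\|\le\frac{6\sqrt m\,h}{d}\,\tau^{1-m}e^{td}\le48\sqrt m\,\Big(\frac\tau{\tau-1}\Big)^2\tau^{-m}e^{td} .
\]
The proof ends as that of Theorem~\ref{thm:main}. \qed

\subsection*{Proof of Corollary \ref{cor:stieltjes}}

A subscript $j$ denotes the quantities of section~\ref{sec:arnoldi} after $j\le m$ steps. They satisfy the same estimates, with the same $\eps$ and $\eta$. We show by induction on $j\le k$ that
\begin{equation}\label{eq:ind}
 \dist(z,W(A))\le\zeta\|A\|\quad\text{for all } z\in W(B_j).
\end{equation}

We first record what \eqref{eq:ind} implies. It gives $\re z\ge\mu/2$ on $W(B_j)$. Then \eqref{eq:small} gives $|g_j(-s)|\le2\eta\kappa\le\frac12$ for all $s\ge0$, so $H_j$ has no eigenvalue in $(-\infty,0]$. Put $\hat r_j=|h_{j+1,j}\be_j^TB_j^{-1}\be_1|$. By \eqref{eq:cramer} and \eqref{eq:g}, $\hat r_j=r_j|1+g_j(0)|$, and so $\frac12r_j\le\hat r_j\le\frac32r_j$.

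The vector $\uB_jB_j^{-1}\be_1$ is $\be_1$ plus a multiple of $\be_{j+1}$ of modulus $\hat r_j$. Both $S$ and $U$ annihilate $\be_1$. Multiplying this vector by each of them, and using $S\uB=GT_m^{-1}$ and $\|B_j^{-1}\|\le2/\mu$, we get
\begin{equation}\label{eq:cols}
 \hat r_j\|S\be_{j+1}\|\le1.2\,\eps\kappa,\qquad\hat r_j\|\bu_j\|\le2m\eps\kappa\le\tfrac12 .
\end{equation}

Now suppose \eqref{eq:ind} holds for all indices below $j$. For these indices the residuals exceed $tol$, so \eqref{eq:cols} shows that the first $j$ columns of $S$ have norm at most $2.4\,\eps\kappa/tol$. For a unit vector $\bx\in\CC^j$ this gives
\[
 1-6m(\eps\kappa/tol)^2\le\|Y_j\bx\|^2\le1 .
\]
Moreover, $\bx^*B_j\bx$ differs from $(Y_j\bx)^*A(Y_j\bx)$ by at most $\eps\|A\|$. This proves \eqref{eq:ind} for $j$.

Theorem~\ref{thm:decay} at $z=0$ now gives $r_k\le2\hat r_k\le24\kappa|\phi(0)|^{1-k}$. To bound the error, let $s\ge0$ and $\mathbf y=(H_k+sI)^{-1}\be_1$. Since $|\det(B_k+sI)|\ge|\det B_k|$, we have
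\[
 |h_{k+1,k}\be_k^T\mathbf y|\le2\hat r_k\le3r_k .
\]
From \eqref{eq:C}, \eqref{eq:SM} and \eqref{eq:cols},
\[
 \|\mathbf y\|\le2\cdot\frac2\mu\,\big(1+2\hat r_k\|\bu_k\|\big)\le\frac8\mu .
\]
By Lemma~\ref{lem:local},
\[
 (A+sI)^{-1}\bv-V_k\mathbf y=-(A+sI)^{-1}\big(h_{k+1,k}\bv_{k+1}\be_k^T+F_k\big)\mathbf y ,
\]
and the norm of this vector is at most $(3r_k+2\eps\kappa)/(\mu+s)$. Integration with respect to $\nu$ completes the proof. \qed

\end{document}
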